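# Delayed and Partial Self-Trapping in the Dissipative Jaynes-Cummings Dimer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the dissipation-driven localization transition of the Jaynes-Cummings dimer, starting from its Lindblad equation, in the limit of strong coupling and slow photon loss, $J^2/g^2\ll\kappa/J\ll1$. With negligible qubit relaxation, the transition does not occur when the decaying photon number reaches the critical value $g^2/4J^2$ of the lossless dimer. It occurs later, at a photon number that we determine exactly and that tends to about $g^2/230J^2$ for large initial fields. Half of the trials then localize, keeping three quarters of their photons in one cavity. Qubit relaxation that is fast compared with photon loss, but slow compared with hopping, makes the imbalance uniformly distributed.

---

Dissipation can carry a many-body system from one dynamical regime into another. It is tempting to locate such a transition by following the decaying particle number across the phase diagram of the isolated system. A dynamical phase diagram, however, refers to a particular initial state, and the open system need not be in that state when it reaches the boundary.

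Josephson oscillations and self-trapping are a natural setting for this question [1,2]. Schmidt et al. predicted that photon loss drives two coupled Jaynes-Cummings cavities into a self-trapped regime [3], and Raftery et al. observed a transition of this kind in a superconducting circuit [4]. They interpreted it as the passage of the photon number through a critical value of the closed system. The observed value, between 13 and 20, disagreed with both the mean-field prediction of 62 and the quantum prediction $g^2/4J^2\approx120$. Shapourian and Sadri later derived the lossless threshold from four polariton bands [5]. Other work has treated fixed points, driven arrays and the lossy Bose-Hubbard dimer [6–8]. To our knowledge, the threshold of the decaying Jaynes-Cummings dimer has not been derived.

Here we derive that threshold, together with the photon statistics on both sides of it. The four band Hamiltonians we use are those of [5]. The splitting of a strong field into dressed branches, and the switching between them by spontaneous emission, are known for a single cavity [9,10]. Capture at a separatrix is well understood classically [11], including for slowly tuned condensates [12], and has been extended to unitary quantum sweeps [13]. Our contribution is to show that such a capture governs the open dimer, and to prove this from the master equation in a joint limit of large photon number and weak loss. The proofs are in the supplementary materials.

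At resonance and in the rotating frame, the model of [3,4] is

$$\hat H=g\sum_{j=L,R}(\sigma_j^+a_j+\sigma_j^-a_j^\dagger)-J(a_L^\dagger a_R+a_R^\dagger a_L),\tag{1}$$

$$\dot\rho=-i[\hat H,\rho]+\sum_j\left(\kappa\,\mathcal D[a_j]+\gamma\,\mathcal D[\sigma_j^-]\right)\rho,\tag{2}$$

with $\mathcal D[O]\rho=O\rho O^\dagger-\tfrac12\{O^\dagger O,\rho\}$. We use the dimensionless quantities

$$h=J^2/g^2,\qquad k=\kappa/J,\qquad \eta=\gamma/4\kappa,\qquad \tau=\kappa t .$$

Let $|\alpha\rangle$ be the coherent state with $\sqrt h\,a_j|\alpha\rangle=\alpha_j|\alpha\rangle$. The dressed qubit states, labeled by $s=(s_L,s_R)\in\{\pm1\}^2$, have projectors

$$P_s(\alpha)=\prod_j\frac{1+s_jM_j}{2},\qquad M_j=\frac{\alpha_j\sigma_j^++\bar\alpha_j\sigma_j^-}{|\alpha_j|}.$$

We study the probability density $q_s(\alpha)=\operatorname{tr}[P_s\langle\alpha|\rho|\alpha\rangle]/(\pi h)^2$ of the branch $s$ and the heterodyne outcome $\alpha$. An outcome has photon number $N=|\alpha|^2/h$, and we describe it by

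$$\Lambda=\frac{\sqrt2}{|\alpha|}=\frac{\sqrt2\,g}{J\sqrt N},\qquad Z=\frac{|\alpha_L|^2-|\alpha_R|^2}{|\alpha|^2}=\sin2\delta,\qquad|\delta|\le\frac\pi4,$$

together with the relative phase $\phi$ of the two cavities. We shift $\phi$ by $\pi$ when $s_L=-1$. The lossless threshold corresponds to $\Lambda=2\sqrt2$.

We first describe the motion at fixed $N$. The pair $(Z,\phi)$ lies on a sphere with normalized area $dm=dZ\,d\phi/4\pi$. On the two aligned branches ($s_L=s_R$) and the two opposed branches ($s_L=-s_R$), it follows the level sets of

$$H_\parallel=\Lambda\cos\delta-\cos2\delta\cos\phi,\qquad H_\perp=\Lambda\sin\delta-\cos2\delta\cos\phi,\tag{3}$$

respectively. We label each level set by the fraction of the sphere lying above it,

$$I(\Lambda,Z,\phi)=m\{H>H(Z,\phi)\},\tag{4}$$

and write $I_\parallel$ or $I_\perp$ when the branch matters.

The protocol of [4] prepares both qubits in the ground state and a coherent field with relative phase $\pm\pi/2$. We allow any initial imbalance $Z_i\in[-1,1]$ and any fixed $\Lambda_i<2\sqrt2$, that is, $N_i>g^2/4J^2$. We also include an arbitrarily small trial-to-trial spread,

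$$\rho(0)=\int p(\alpha)\,|\alpha\rangle\langle\alpha|\,d^4\alpha\;\otimes|{\downarrow\downarrow}\rangle\langle{\downarrow\downarrow}| .\tag{5}$$

Here $p$ is a bounded probability density, independent of $h$, supported sufficiently close to the nominal amplitude. Our main result is the following.

**(I)** *Let $k\to0$, $h/k\to0$ and $\eta\to0$. If $|Z_i|=1$, assume also $\sqrt h/k\to0$. Then the distribution of $(s,\Lambda,Z,\phi)$, averaged over any fixed interval of $\tau$, converges weakly to the same average for the following ensemble. The initial amplitude is drawn from $p$, and each branch has probability $1/4$. The values of $s$ and $I$ stay constant while $\Lambda$ grows as $e^{\tau/2}$. The point $(Z,\phi)$ is distributed over its level set in proportion to the time the orbit spends there. When the level set consists of two orbits, each has probability $1/2$.*

The spread in (5) is not essential for the distribution of $(s,\Lambda,|Z|)$. For pure coherent states this distribution converges in measure with respect to the initial amplitude. If $|Z_i|<1$, it converges for each such amplitude at times before the transition.

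To locate the transition, note that for $\Lambda>4$ the Hamiltonian $H_\parallel$ has a separatrix through the fixed point $Z=\phi=0$. It encloses the orbits that cross $Z=0$, whose total area is

$$S(\Lambda)=\frac2\pi\int_0^\pi(1-v)\sqrt{v(2-v)}\,d\phi,\qquad v=\frac{2(1-c)}{\Lambda-4c+\sqrt{(\Lambda-4c)^2+8c(1-c)}},\tag{6}$$

with $c=\cos\phi$.

**(II)** *In the limit (I), the aligned branches oscillate symmetrically through $Z=0$ until the photon number falls to*

$$N_*=\frac{2g^2}{J^2\Lambda_*^2}<\frac{g^2}{8J^2},\qquad S(\Lambda_*)=I_\parallel,\tag{7}$$

*where $\Lambda_*$ is the unique root above $4$. There the period diverges, and afterwards the sign of $Z$ is frozen. The opposed branches meet no separatrix. As $\tau\to\infty$ in the limiting ensemble, $Z$ tends to $\pm I_\parallel$ with probability $1/4$ each, and to $1-2I_\perp$ with probability $1/2$.*

The delay has a geometric origin. At $N=g^2/4J^2$, self-trapped orbits are born at the poles $Z=\pm1$ and occupy zero area. Equal loss from both cavities preserves area on the sphere, so it cannot draw the state into these small regions. Capture has to wait until they cover the fraction $1-I_\parallel$ of the sphere.

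For $N_i\gg g^2/J^2$ the initial orbit approaches the great circle $\cos\phi=0$. Both invariants then tend to $1/2$, whatever the initial imbalance. Solving $S(\Lambda_*)=1/2$ gives $\Lambda_*\approx21.4$, so that

$$N_*\approx\frac{g^2}{230\,J^2},\qquad Z\to\begin{cases}+1/2&\text{with probability }1/4,\\ \;\;\,0&\text{with probability }1/2,\\ -1/2&\text{with probability }1/4.\end{cases}\tag{8}$$

The lossless criterion overestimates this critical number by a factor of about 57, which amounts to four photon lifetimes. The three final values refer to the range $1\ll N\ll N_*$.

We next include qubit relaxation, which flips each label $s_j$ at rate $\gamma/4$.

**(III)** *If in (I) the ratio $\gamma/\kappa$ tends to a finite value, every limit of the distribution of $(s,\Lambda,|Z|)$ is at least $e^{-\gamma t/2}$ times the distribution in (I), for almost every $\tau$.*

**(IV)** *Let $h/k\to0$, $\eta\to\infty$, $\gamma/J\to0$ and $\eta h\ln(1/h)\to0$. Then the distribution of $Z$, averaged over any fixed interval of $\tau$, converges to the uniform distribution on $[-1,1]$.*

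The transition at $N_*$ therefore survives in a finite fraction of trials for any fixed $\gamma/\kappa$. For $\kappa\ll\gamma\ll J$, the distribution of the imbalance shows no transition at all.

The device of [4] has $h\approx0.002$ and $k\approx0.026$. For it, the bound in (7) gives $N_*<60$, below both closed-system predictions. Evaluating the areas gives a largest value $N_*\approx30$, reached for perfect imbalance with $N_i$ just above $120$, and $N_*\approx2$ for large $N_i$. The observed 13 to 20 lies between these values. We do not claim a quantitative fit. Our results are asymptotic, $N_*$ is not large in that device, and (1) omits the higher transmon levels. We have also not calculated the ensemble homodyne signal from which the experimental number was read.

We have shown that the open dimer has its own localization threshold, set by a conserved area. The three peaks in (8) could be sought in single-shot histograms of the imbalance, using a device with larger $g/J$ and long-lived two-level qubits. The full distribution at intermediate $\gamma/\kappa$ remains open, as does the case of an exactly empty initial cavity with no spread.

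## Supplementary Materials

**Phase Space Form of the Master Equation**

For a function $F(\alpha)$ whose values are two-qubit matrices, define

$$\rho[F]=\int F(\alpha)\otimes|\alpha\rangle\langle\alpha|\,d^4\alpha,\qquad Q=\frac{\langle\alpha|\rho|\alpha\rangle}{(\pi h)^2},\qquad\langle F\rangle=\int\operatorname{tr}(QF)\,d^4\alpha .$$

The trace norm of $\rho[F]$ is at most the $L^1$ norm of $F$. Write $b_j=\sqrt h\,a_j$, $\partial_j=\partial/\partial\alpha_j$ and $\bar\partial_j=\partial/\partial\bar\alpha_j$. For smooth $F$ of compact support, integration by parts gives

$$b_j\rho[F]=\rho[\alpha_jF],\qquad b_j^\dagger\rho[F]=\rho[\bar\alpha_jF-h\partial_jF],$$

along with the adjoint relations. Let $\mathcal L$ be the generator of (2) in the time $\tau$. These rules yield the exact identities

$$\frac{d\langle F\rangle}{d\tau}=\Big\langle\frac{i}{hk}[V,F]+\frac1kTF+(D+h\Delta+4\eta\mathcal R)F\Big\rangle,\tag{S1}$$

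$$\mathcal L\rho[F]=\rho\Big[-\frac{i}{hk}[V,F]-\frac1kTF+(2-D+4\eta\mathcal R^\dagger)F\Big].\tag{S2}$$

Here $\mathcal R$ is the adjoint of $\mathcal R^\dagger=\sum_j\mathcal D[\sigma_j^-]$, the index $\bar\jmath$ denotes the other site, and

$$V=\sum_j|\alpha_j|M_j,\qquad D=-\frac12\sum_j(\alpha_j\partial_j+\bar\alpha_j\bar\partial_j)=\frac\Lambda2\partial_\Lambda,\qquad\Delta=\sum_j\partial_j\bar\partial_j,$$

$$T=T_L+T_R,\qquad T_jF=-i\sigma_j^-\partial_jF+i(\bar\partial_jF)\sigma_j^++i\alpha_{\bar\jmath}\,\partial_jF-i\bar\alpha_{\bar\jmath}\,\bar\partial_jF .$$

To justify these manipulations, truncate the state to at most $\ell$ excitations and let $\ell\to\infty$. The evolution preserves the truncation, and $\rho[F]$ has Poisson tails in the excitation number.

We also need a bound on $Q$. The projector $\Pi_\ell$ on at most $\ell$ excitations commutes with $\hat H$, and each of the four dissipators satisfies $\mathcal D\,\Pi_\ell\le\Pi_\ell$. By positivity, $e^{\tau\mathcal L}\Pi_\ell\le e^{(2+8\eta)\tau}\Pi_\ell$. Since $\Pi_\ell\rho(0)\Pi_\ell\le(\pi h)^2\|p\|_\infty\Pi_\ell$, letting $\ell\to\infty$ gives

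$$0\le Q(\tau,\alpha)\le\|p\|_\infty\,e^{(2+8\eta)\tau}.\tag{S3}$$

The master equation and the variables $(s,\Lambda,Z,\phi)$ are invariant under the phase rotations generated by the total excitation number. We may therefore average $p$ over the overall phase, and we do so from now on.

**Reduction to Four Branches**

We use a corrected test function, as in [14,15]. Let $f_s(\tau,\alpha)$ be smooth, with compact support away from the axes $\alpha_j=0$. Put $F=\sum_sf_sP_s$, so that $[V,F]=0$.

The matrix $T_jF$ commutes with $M_{\bar\jmath}$. We split it into a part that commutes with $M_j$ and a part $O_j$ that anticommutes with $M_j$. Derivatives of $M_j$ contribute nothing to the first part. In the qubit terms they cancel, because

$$\sigma_j^-\partial_jM_j=(\bar\partial_jM_j)\sigma_j^+=\frac{\sigma_j^-\sigma_j^+}{2|\alpha_j|}.$$

In the hopping terms they anticommute with $M_j$, because $M_j^2=1$. Using $P_s\sigma_j^-P_s=s_j\alpha_jP_s/2|\alpha_j|$, we find

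$$TF=\sum_s(X_sf_s)P_s+O_L+O_R,$$

where $X_s$ is the derivative along the flow

$$\dot\alpha_j=i\alpha_{\bar\jmath}-\frac{is_j\alpha_j}{2|\alpha_j|}=-i\bar\partial_jE_s,\qquad E_s=s_L|\alpha_L|+s_R|\alpha_R|-2\operatorname{Re}\bar\alpha_L\alpha_R .$$

This flow conserves volume and $|\alpha|$. On each sphere it reduces, up to a constant time factor, to the Hamiltonian flow of $s_LE_s/|\alpha|^2$, which is (3).

The remaining terms are removed by the corrector

$$F_1=\sum_j\frac{iM_jO_j}{2|\alpha_j|},\qquad i[V,F_1]=-O_L-O_R .\tag{S4}$$

Only single-site gaps appear here, so the degeneracy of $V$ at $|\alpha_L|=|\alpha_R|$ causes no singularity.

For the dissipative terms, $DP_s=0$ and $\mathcal RM_j=-M_j/2$. Hence $4\mathcal RF=\sum_s(Wf)_sP_s$, where $(Wf)_s=\sum_j(f_{s^j}-f_s)$ and $s^j$ is $s$ with $s_j$ reversed.

Write $(q,f)=\sum_s\int q_sf_s\,d^4\alpha$. Inserting $F+hF_1$ in (S1) gives, for bounded $k$, $\eta k$ and $\tau$,

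$$(q,f)\Big|_0^\tau=\int_0^\tau\big(q,(\partial_\tau+k^{-1}X+D+\eta W)f\big)\,d\tau'+O(h/k).\tag{S5}$$

The error is uniform over all initial states. For the state (5), $q_s(0)\to p/4$ in $L^1$.

When $|Z_i|=1$ we need (S5) for smooth $f$ that satisfy $Xf=0$ but do not vanish on the axes. Let $d=\min_j|\alpha_j|$. Multiply $f$ by a smooth cutoff $\chi$ that equals $0$ for $d<\sqrt h$ and $1$ for $d>2\sqrt h$. Derivatives of order $n$ of $F$ and $F_1$ are then $O(d^{-n})$ and $O(d^{-n-2})$, respectively.

For bounded $\eta$ we estimate the errors with (S3). The term $k^{-1}fX\chi$ has size $1/(k\sqrt h)$ on a volume $O(h)$. The term $(h/k)TF_1$ contributes at most a constant times $(h/k)\int_{\sqrt h}^\infty r^{-3}\,r\,dr$. All other errors are $O(h\ln(1/h))$. For such $f$, therefore, (S5) holds with error $O(\sqrt h/k)$.

**Orbits on the Sphere**

We call a closed orbit regular if it avoids the poles and the fixed points. Both Hamiltonians (3) are even in $\phi$ and increase on $0<\phi<\pi$. The level set $H=e$ thus consists of two mirror arcs over the values of $\delta$ with $H(\delta,0)\le e\le H(\delta,\pi)$. Away from the poles, fixed points occur only at $\phi=0,\pi$.

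For $H_\perp$, the function $H(\delta,0)$ is convex in $\sin\delta$ and $H(\delta,\pi)$ is concave. Every level set is therefore connected, and the only fixed points are the extrema. The poles have energies $\pm\Lambda/\sqrt2$, which correspond to $I=b$ and $I=1-b$ with

$$b(\Lambda)=m\{H_\perp>\Lambda/\sqrt2\}.$$

Because $\sin\delta\le1/\sqrt2$, the function $b$ is nonincreasing. It is positive for $\Lambda<2\sqrt2$. The nominal state has $H_\perp=\Lambda_i\sin\delta_i$, so $b(\Lambda_i)\le I_\perp\le1-b(\Lambda_i)$. If $|Z_i|<1$ these inequalities are strict, and the orbit with this $I_\perp$ stays regular for all $\Lambda\ge\Lambda_i$.

For $H_\parallel$, define

$$e_c(\Lambda)=\max_\delta H_\parallel(\delta,0)=\begin{cases}\Lambda/\sqrt2,&\Lambda\le2\sqrt2,\\1+\Lambda^2/8,&2\sqrt2\le\Lambda\le4,\\\Lambda-1,&\Lambda\ge4,\end{cases}$$

and let $S(\Lambda)=m\{H_\parallel>e_c\}$, a continuous function. Since $H_\parallel(\delta,\pi)$ increases with $\cos\delta$, each level with $0<I<S$ is a single regular orbit, symmetric under $Z\to-Z$. We treat the three ranges of $\Lambda$ in turn.

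(a) For $\Lambda\le2\sqrt2$, the condition $H_\parallel>e_c$ reads $\cos\phi<\Lambda/(2\cos\delta+\sqrt2)$. Hence $S$ increases strictly. The level $I=S$ contains the poles. The levels with $S<I<1$ are again single symmetric orbits, because $H_\parallel(\delta,0)$ decreases with $\cos\delta$.

(b) For $2\sqrt2\le\Lambda\le4$, we claim that $S(\Lambda)\ge S(2\sqrt2)$. Completing the square shows that $H_\parallel\le e_c$ exactly when

$$|\sin(\phi/2)|\le w,\qquad w=\frac{|\cos\delta-\Lambda/4|}{\sqrt{\cos2\delta}} .$$

Let $G(w)=\arcsin w$ for $w\le1/2$, and $G(w)=2\pi w/3-\pi/6$ for larger $w$. This function is increasing and convex, it is at least $\arcsin\min(1,w)$, and it satisfies $w\le G(w)\le2\pi w/3$. Thus

$$\frac\pi2\,[1-S(\Lambda)]\le B(\Lambda):=\int_0^1G(w)\,dZ,$$

and $B$ is convex in $\Lambda$. Equality holds at $\Lambda=2\sqrt2$, where $w<1/2$ everywhere. At the two endpoints,

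$$B(2\sqrt2)\ge2\int_0^{\pi/4}\Big(\cos\delta-\frac1{\sqrt2}\Big)\cos2\delta\,d\delta=\frac{\sqrt2}6>0.23,$$

$$B(4)\le\frac{2\pi}3\int_0^{\pi/4}\delta^2\sqrt{\cos2\delta}\,d\delta\le\frac{2\pi}3\Big[\frac{\pi^3}{192}\Big(\frac{\pi^2}{32}-\frac14\Big)\Big]^{1/2}<0.21 .$$

The second line uses the Cauchy-Schwarz inequality. Convexity now gives $B(\Lambda)\le B(2\sqrt2)$, which proves the claim.

(c) For $\Lambda>4$, the function $H_\parallel$ increases strictly with $\cos\delta$ at each $\phi$. Each level with $S<I<1$ therefore consists of two regular orbits, which are mirror images and do not meet $Z=0$. The level $I=S$ is the separatrix. Solving $H_\parallel=\Lambda-1$ for $v=1-\cos\delta$ gives (6). Finally,

$$H_\parallel-e_c=1-\cos2\delta\cos\phi-\Lambda(1-\cos\delta)$$

shows that $S$ decreases strictly to zero.

The nominal state has $H_\parallel=\Lambda_i\cos\delta_i\ge e_c$. Consequently

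$$0<I_\parallel\le S(\Lambda_i)<S(2\sqrt2),$$

and $I_\parallel=S(\Lambda_i)$ only if $|Z_i|=1$. By (a)–(c), we have $I_\parallel<S(\Lambda)$ for $\Lambda_i<\Lambda<\Lambda_*$ and $I_\parallel>S(\Lambda)$ for $\Lambda>\Lambda_*$, where $\Lambda_*>4$ is unique. The strict inequalities at the initial point persist in a neighborhood of it, in which we take $p$ to be supported.

As $\Lambda\to\infty$, the ratio $H/\Lambda$ tends uniformly to $\cos\delta$ or $\sin\delta$. The level sets therefore approach $|Z|=I_\parallel$ and $Z=1-2I_\perp$. This establishes the geometric statements in (II).

**Conservation of Area**

Let $A(\Lambda,e)=m\{H>e\}$. On regular levels, $\partial_eA=-c_0\oint dt$ and $\partial_\Lambda A=c_0\oint\partial_\Lambda H\,dt$, with the same constant $c_0$. Since $I=A(\Lambda,H)$, we obtain the classical adiabatic identity

$$\oint\partial_\Lambda I\,dt=0 .\tag{S6}$$

By symmetry it holds separately on each of two mirror orbits.

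Take a sequence of parameters as in (I) or (III), with $\eta\to\eta_0<\infty$. The measures $q_s\,d^4\alpha\,d\tau$ are tight on bounded time intervals, because the mean excitation number cannot grow. Let $\mu=\mu_\tau d\tau$ be the limit along a subsequence. It has a bounded density by (S3).

Multiplying (S5) by $k$ gives $\int Xf\,d\mu=0$. On regular orbits, $\mu$ is therefore distributed according to the time spent. In particular, $\mu$ annihilates every continuous function that has vanishing orbit averages and compact support among the regular orbits.

Fix a branch. Let $\Phi\ge0$ be a smooth function supported near the nominal initial values of $(\Lambda,I)$ on that branch. Set

$$f=e^{2\eta_0\tau}\,\Phi(\Lambda e^{-\tau/2},I)$$

on this branch, and $f=0$ on the others. Then $Xf=0$ and $Wf\ge-2f$, so that

$$(\partial_\tau+D+\eta_0W)f\ge\tfrac12\Lambda\,e^{2\eta_0\tau}\,\partial_I\Phi\;\partial_\Lambda I\tag{S7}$$

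on the chosen branch. On the other branches the left side is non-negative. If the support of $f$ contains only regular orbits, the right side of (S7) integrates to zero against $\mu$ by (S6). Passing to the limit in (S5) then gives, for almost every $\tau$,

$$\int\Phi(\Lambda e^{-\tau/2},I)\,d\mu_{\tau,s}\ \ge\ \frac{e^{-2\eta_0\tau}}4\int\Phi(\Lambda,I)\,p\,d^4\alpha .\tag{S8}$$

It remains to treat the critical levels $I=C(\Lambda)$ that meet the support of $f$. By the preceding section, these are the separatrix for $\Lambda>4$ and, when $|Z_i|=1$, the pole levels for $\Lambda<2\sqrt2$. In each case $C$ is continuous and monotone.

Choose a smooth monotone $C_n$ within $1/2n$ of $C$. Choose also a smooth $\theta_n$ with $0\le\theta_n'\le3$, such that $\theta_n(y)=0$ for $|y|\le1/n$ and $\theta_n(y)=y$ for $|y|\ge2/n$. In $f$, replace $I$ by

$$I_n=C_n+\theta_n(I-C_n).$$

The new test function is still constant on orbits. It is smooth, because near the critical level it depends only on $\tau$ and $\Lambda$. Thus (S5) applies, in its cutoff form if a pole is involved. In (S7) we now have

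$$\partial_\Lambda I_n=\theta_n'\,\partial_\Lambda I+(1-\theta_n')\,C_n' .$$

The first term is supported on regular orbits and integrates to zero as before. The second is supported where $|I-C_n|\le2/n$. This set has area at most $4/n$, because $I$ is uniformly distributed under $m$. Since $\mu$ has a bounded density and $\int|C_n'|\,d\Lambda$ is bounded, the second term contributes $O(1/n)$. Letting $n\to\infty$ proves (S8) in all cases.

Inequality (S8) and the distribution of $\mu$ along regular orbits prove (III), since $2\eta\tau=\gamma t/2$. When $\eta_0=0$, the two sides of (S8), taken over all four branches, define probability measures, so they are equal. This proves (I) except for the choice between mirror orbits.

The same argument shows that the sign of $Z$ freezes. Start (S5) at a time when the support of $f$ lies beyond the separatrix. Multiply $f$ by the indicator of $Z>0$, which leaves it smooth. For $\eta\to0$ the expectation of this function is conserved in the limit, for any sequence of states. Weight placed on a compact set of trapped orbits on one side thus stays on that side.

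Finally, (S3) was used only to bound integrals of $Q$ against non-negative weights near the critical levels. Every other step applies separately to each pure state in the mixture (5). Markov's inequality therefore gives convergence in measure for pure coherent states. If $|Z_i|<1$, no critical level is met before the transition, and convergence holds there for each amplitude.

**Equal Capture Probabilities**

Write $\rho\simeq\rho'$ if the averages of $e^{\tau\mathcal L}\rho$ and $e^{\tau\mathcal L}\rho'$ over the chosen interval differ by $o(1)$ in trace norm. The semigroup is a contraction, so $k\mathcal L\rho[Y]\simeq0$ whenever $Y$ is bounded in $L^1$. We use (S2) with two choices of $Y$. The first is $hY_0$, with $Y_0$ fixed, smooth and compactly supported. The second is the corrected function $F+hF_1$ of (S4). They give

$$\rho\big[i[V,Y_0]\big]\simeq0,\qquad\rho\Big[\sum_s(X_sf_s)P_s\Big]\simeq0 .\tag{S9}$$

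Both relations extend to $L^1$ limits.

The spectrum of $V$ is simple outside a closed null set. The off-diagonal blocks of $p\,|{\downarrow\downarrow}\rangle\langle{\downarrow\downarrow}|$ are therefore $L^1$ limits of commutators with $V$, and they can be dropped. The diagonal blocks are $pP_s/4$.

Let $\bar p_s$ be the average of $p$ along the orbits of branch $s$. Approximate $p$ in $L^1$ by a smooth $\tilde p$ supported on regular orbits, and write $\tilde p_t$ for its composition with the flow. Then

$$\tilde p-\frac1{t_0}\int_0^{t_0}\tilde p_t\,dt=-X_s\int_0^{t_0}\Big(1-\frac t{t_0}\Big)\tilde p_t\,dt .$$

Letting $t_0\to\infty$ shows that $p-\bar p_s$ is an $L^1$ limit of functions $X_sf_s$. By (S9),

$$\rho(0)\simeq\frac14\sum_s\rho[\bar p_sP_s].$$

Each of these four states satisfies (S3), so the preceding section shows that each keeps its branch label. On an aligned branch the initial orbits are symmetric under exchange of the two sites, and hence so is $\rho[\bar p_sP_s]$. The master equation preserves this symmetry. The two mirror orbits therefore receive equal weight. All subsequences now have the same limit, which completes the proofs of (I) and (II).

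**Fast Qubit Relaxation**

When $\eta\to\infty$ we need a replacement for (S3). Choose a smooth, compactly supported $\psi$ with $\psi(|\alpha|^2)\ge p(\alpha)$. Put $y=e^{2\tau}\psi(e^\tau|\alpha|^2)$, so that $\partial_\tau y=(2-D)y$. With $y'=\partial y/\partial|\alpha|^2$ and the cutoff $\chi$ used above, define

$$Y=y+hy'\sum_j\sigma_j^+\sigma_j^-+\frac{h\gamma}J\,\chi y\sum_j\frac{iM_j\sigma_j^z}{2|\alpha_j|}.$$

Insert this in (S2). The commutator of $V$ with the second term cancels $Ty/k$. Its commutator with the third term cancels $4\eta\mathcal R^\dagger y=-4\eta y\sum_j\sigma_j^z$, except on a volume $O(h)$. Applying $T/k$ to the third term gives $O(\eta h\,d^{-2})$ for $d>\sqrt h$. Altogether,

$$\big\|(\partial_\tau-\mathcal L)\rho[Y]\big\|_1=O\big(h/k+\eta h\ln(1/h)\big)\to0 .$$

Duhamel's formula gives $e^{\tau\mathcal L}\rho[\psi]=\rho[y]+o(1)$ in trace norm. Since $\rho(0)\le\rho[\psi]$, every limit measure has densities $u_s\le y$.

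Multiplying (S5) by $k$ gives $X_su_s=0$, because $\eta k\to0$. Next take $f$ constant on orbits and supported on regular ones. Dividing (S5) by $\eta$ gives $\int(u,Wf)\,d\tau=0$. Almost every point lies on a regular orbit, so $u$ is an $L^2$ limit of such functions $f$. Hence

$$0=\int(u,Wu)\,d\tau=-\frac12\sum_{s,j}\int(u_{s^j}-u_s)^2\,d^4\alpha\,d\tau .$$

The four densities thus coincide, and their common value $u$ is annihilated by all four $X_s$. Differences of the $X_s$ rotate the phase of a single cavity, so $u$ depends only on $|\alpha_L|$ and $|\alpha_R|$. The mean of the $X_s$ is the hopping flow, which changes $Z$ at fixed $|\alpha|$ wherever $\sin\phi\ne0$. It follows that $u$ is constant on each sphere. Since $dm=dZ\,d\phi/4\pi$, the imbalance is uniform, which proves (IV).

**Evaluation of the Threshold**

Put $z=\sin(\delta/2)$ and $x=\sin^2(\phi/2)$, so that $c=1-2x$. On the upper half of the separatrix,

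$$z^2=\frac{x}{\Lambda-4c(1-z^2)},\qquad Z=4z(1-2z^2)\sqrt{1-z^2}.$$

Iterating in $1/\Lambda$ gives

$$Z=4\sqrt{\frac x\Lambda}\left[1+\frac{2c-\frac52x}\Lambda+\frac{6c^2-17cx+\frac78x^2}{\Lambda^2}+\frac{20c^3-95c^2x+\frac{95}4cx^2+\frac3{16}x^3}{\Lambda^3}+O(\Lambda^{-4})\right].$$

The integrals $\int_0^\pi x^{n+1/2}d\phi$ equal $2$, $4/3$, $16/15$ and $32/35$ for $n=0,1,2,3$. Since $S=\pi^{-1}\int_0^\pi Z\,d\phi$, we obtain

$$S(\Lambda)=\frac8{\pi\sqrt\Lambda}\left[1-\frac7{3\Lambda}+\frac{151}{15\Lambda^2}-\frac{1697}{35\Lambda^3}+O(\Lambda^{-4})\right].$$

The exact constant in (8) is defined by $S(\Lambda_*)=1/2$ with $S$ given by (6). The terms displayed here give the approximate value $\Lambda_*\approx21.4$, and hence $N_*\approx g^2/230J^2$.
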